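\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\TF}{\operatorname{TF}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
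\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cy}{{\mathrm{cy}}}
\newcommand{\xto}{\xrightarrow}

\begin{document}

\title{On the $K$-theory of normal crossings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the coordinate ring of a normal crossings divisor in a
regular affine $\Fp$-scheme, or of an affine normal crossings variety
over a field of characteristic $p$. We show that $K_q(A)$ surjects
onto the homotopy $K$-group $KH_q(A)$, and we express the kernel by
closed big de~Rham-Witt forms supported on the singular locus. The
case $A = k[x,y]/(xy)$ is a theorem of Hesselholt.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a regular $\Fp$-algebra, and let $A = P/I$ be the
coordinate ring of a reduced normal crossings divisor in $\Spec P$.
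Its components need not be regular or principal. By descent, Weibel's
homotopy $K$-groups $KH_q(A)$ are assembled from the $K$-groups of
regular schemes attached to the strata of the divisor. The groups
$K_q(A)$ are not, and the purpose of this paper is to determine the
difference in every degree. Let $\W_m\Omega_P^*$ be the big
de~Rham-Witt complex~\cite{hm2}, and let
$$\W_m\tau_A^* \subset \W_m\Omega_P^*/([f],d[f] \mid f \in I)$$
be the subcomplex of the classes supported on the singular locus of
$\Spec A$. For $m = 1$, this is the complex of torsion differentials
of $A$; compare~\cite{friedman}. We write $Z\W_m\tau_A^j$ for the
group of closed elements of degree $j$.

\begin{bigthm}\label{main}Let $A$ be the coordinate ring of a normal
crossings divisor in a regular affine $\Fp$-scheme. For every integer
$q$, there is a canonical short exact sequence
$$0 \to \bigoplus_{m \geqslant 1} Z\W_m\tau_A^{q+2-2m} \to K_q(A) \to
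KH_q(A) \to 0.$$
If $\Spec A$ is a normal crossings variety over a field of
characteristic $p$, then the complexes $\W_m\tau^*$ defined by local
embeddings glue, and the same sequence is exact.
\end{bigthm}

The last statement covers the affine open subsets of the special fiber
of any semistable family with residue characteristic $p$.

The left-hand term can be written in terms of the strata. Call
$f_1,\dots,f_n \in P$ \emph{transversal} if, in every local ring of
$P$, those that are not units form part of a regular system of
parameters. For $S \subset [n] = \{1,\dots,n\}$, put
$P_S = P/(f_j \mid j \in S)$.

\begin{bigthm}\label{strata}Let $f_1,\dots,f_n$ be transversal in a
regular $\Fp$-algebra $P$, and let $A = P/(f_1 \cdots f_n)$. Then
$Z\W_m\tau_A^j$ has a finite filtration whose quotients are the
cokernels of the \v{C}ech differentials
$$\bigoplus_{|S| = l-1} \W_m\Omega_{P_S}^{j-l-1} \to
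\bigoplus_{|S| = l} \W_m\Omega_{P_S}^{j-l-1}
\qquad (1 \leqslant l \leqslant n-1).$$
\end{bigthm}

For $n = 2$, the only quotient is $\W_m\Omega_k^{j-2}$ with
$k = P/(f_1,f_2)$. So for $P = k[x,y]$, we recover Hesselholt's
formula~\cite[Thm.~A]{h}
$$K_q(k[x,y]/(xy),(x,y)) \cong \bigoplus_{m \geqslant 1}
\W_m\Omega_k^{q-2m},$$
whose case $q = 2$ is due to Dennis and Krusemeyer~\cite{dk}. Speirs
has extended that formula to the coordinate axes in affine $n$-space
over a perfect field~\cite{speirs}, and Angeltveit and Gerhardt have
treated $k = \Z$~\cite{ag}. Land and Tamme have related the ring
$k[x,y]/(xy)$ to the square-zero extension $k \oplus \Sigma k$ for all
localizing invariants~\cite[Thms.~D and~E]{lt2}; see also~\cite{bl}
for $\Z[x]/(px)$. For unions of hyperplanes in general position,
Dayton and Weibel~\cite{dw} found the groups $K_q$ with
$q \leqslant 2$ and a quotient of $K_3$. Their group $K_2$ has an
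extra summand $\tilde{A}/A$, where $\tilde{A}$ is the normalization,
in agreement with Thms.~\ref{main} and~\ref{strata}. We know of no
earlier formula in higher degrees for normal crossings with three or
more branches through a point.

For the coordinate hyperplanes there is a direct sum decomposition,
and it holds over every ring $k$. Let $P = k[x_1,\dots,x_n]$, let
$f_j = x_j$, and let $K^{(n)}(k)$ be the mapping fiber of
$K(A) \to \holim_{S \neq \emptyset} K(P_S)$. Thus $K^{(2)}(k)$ is the
bi-relative $K$-theory studied in~\cite{h}. For a functor $G$ from
rings to abelian groups, let $N^rG(k) \subset G(k[t_1,\dots,t_r])$ be
the common kernel of the $r$ maps that set one variable equal to zero.

\begin{bigthm}\label{hyperplanes}For every ring $k$, there is a
natural isomorphism
$$K_q^{(n)}(k) \cong \bigoplus_{1 \leqslant l < c \leqslant n}
\big(N^{n-c}K_{q+1-l}^{(2)}(k)\big)^{\binom{n}{c}\binom{c-1}{l}}.$$
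If $k$ is a regular $\Fp$-algebra and
$A = k[x_1,\dots,x_n]/(x_1 \cdots x_n)$, then
$$K_q(A) \cong K_q(k) \oplus \bigoplus_{m \geqslant 1}\;
\bigoplus_{1 \leqslant l < c \leqslant n}
\big(N^{n-c}\W_m\Omega_k^{q+1-l-2m}\big)^{\binom{n}{c}\binom{c-1}{l}}.$$
\end{bigthm}

As in~\cite{h}, the cyclotomic trace reduces the problem to
topological Hochschild homology. A general normal crossings divisor,
however, has no grading and no retraction onto its singular locus. To
obtain a formula that is independent of coordinates, we replace each
stratum by its derived intersection with the divisor. The resulting
equivariant homotopy groups surject onto those we want, and they are
detected on the regular locus, where there is only one branch. There
they are known from the work of Hesselholt and Madsen~\cite{hm2}. The
final passage to topological cyclic homology adapts~\cite[\S2]{h}. We
do not determine the extension in Thm.~\ref{main} in general, and we
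do not treat divisors with multiplicities.

Rings are commutative, and regular rings are noetherian. A normal
crossings divisor is one that is \'etale locally defined by a product
of transversal elements. A normal crossings variety is a scheme of
finite type over a field that is \'etale locally such a divisor in a
smooth scheme. The set of positive integers is $\N$, and
$I_p \subset \N$ consists of those prime to $p$. The circle group is
$\T$, and an equivalence of $\T$-spectra is a map that is a weak
equivalence on fixed points for every finite subgroup. For a
$\T$-spectrum $M$, we put $\TR_q^s(M) = \pi_q(M^{C_{p^{s-1}}})$.
``Canonical'' refers to one universal choice of generators, made in
Lemma~\ref{generators}.

\section{Topological Hochschild homology}\label{thh}

By a \emph{system} we mean a ring $P$ together with ideals
$I_j = (f_j)$, $j \in [n]$, each generated by a non-zero-divisor. The
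generators are not part of the data, and a map of systems is a ring
homomorphism $P \to P'$ with $I_jP' = I_j'$. We put
$f = f_1 \cdots f_n$, $I = (f)$, and $A = P/I$, and we abbreviate
$P_j = P_{\{j\}}$. The \emph{standard system} over a ring $k$ is
$P = k[x_1,\dots,x_n]$ with $I_j = (x_j)$.

Let $A_S$ be the two-sided bar construction of the $P$-algebras
$$P \leftarrow \Sym_P(I) \to P_S,$$
where the left-hand map annihilates $I$ and the right-hand map is
induced by $I \subset P$. This simplicial $P$-algebra is a model for
the derived tensor product of $A$ and $P_S$ over $P$. Writing $T(-)$
for topological Hochschild homology, we let $U(S)$ be the mapping
fiber of $T(A_S) \to T(A \otimes_P P_S)$. The total fibers of the
three cubes $U(S)$, $T(A_S)$, and $T(A \otimes_P P_S)$ form a
cofibration sequence of cyclotomic $T(P)$-module spectra
\begin{equation}\label{triangle}
X' \to \tilde{X} \to X.
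\end{equation}
It is natural in the system, and it does not change if we permute the
ideals or omit an ideal $I_j = P$. The spectrum that we wish to
understand is $X$, the mapping fiber of
$T(A) \to \holim_{S \neq \emptyset}T(P_S)$.

The map $A_{\emptyset} \to A$ is a weak equivalence, so
$X' \simeq \Sigma^{-1}\holim_{S \neq \emptyset}U(S)$. For
$S \neq \emptyset$, the ring $A_S$ is the symmetric algebra over $P_S$
on the simplicial module $\Sigma(I \otimes_P P_S)$. As $I$ has rank
one, the projection onto the square-zero extension
\begin{equation}\label{squarezero}
A_S \to P_S \oplus \Sigma(I \otimes_P P_S)
\end{equation}
is a weak equivalence.

For a pointed monoid $\Pi$, there is an equivalence of cyclotomic
spectra $T(k(\Pi)) \simeq T(k) \wedge N^{\cy}(\Pi)$, where $N^{\cy}$
is the cyclic bar construction~\cite[Thm.~7.1]{hm}. The ring
$k \oplus \Sigma k$ is the monoid algebra of the square-zero monoid
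$S^0 \vee S^1$, and $N^{\cy}(S^0 \vee S^1) = S^0 \vee E$ with
$E = \bigvee_{i \in \N}E_i$. Here $E_i$ is generated by the space
$(S^1)^{\wedge i}$ of $(i-1)$-simplices, all of whose faces are the
base-point. Hence, as in~\cite[Lemma~1.6]{h},
\begin{equation}\label{E}
E_i = (S^{\R[C_i]} \wedge \Delta^{i-1}/\partial\Delta^{i-1})
\wedge_{C_i} \T_+, \qquad
\Sigma E_i \cong S^{\lambda_i} \wedge (\T/C_i)_+,
\end{equation}
where $\lambda_i = \C(1) \oplus \dots \oplus \C(i)$. We put
$$Y(k) = \Sigma^{-1}T(k) \wedge E$$
and call $i$ the \emph{index} of the summand given by $E_i$. For
$S \neq \emptyset$, the generator $f$ identifies $\Sigma^{-1}U(S)$
with $Y(P_S)$. The resulting decomposition of $X'$ by index comes from
the grading of~(\ref{squarezero}), so it does not depend on $f$.

Let $P^{(j)} = P[f_l^{-1} \mid l \neq j]$ and $k_j = P^{(j)}/(f_j)$.
For the system $P^{(j)}$, which has only one branch, $X$ is trivial
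and $\tilde{X} \simeq X' \simeq Y(k_j)$. Localization therefore gives
a commutative square
\begin{equation}\label{square}
\xymatrix{
X' \ar[r] \ar[d] & \tilde{X} \ar[d]^{\rho_j} \\
Y(P_j) \ar[r] & Y(k_j)
}
\end{equation}
in which the left-hand and lower maps preserve the index.

For the standard system, all of these spectra are graded by
\emph{weights} $a \in \Z^n$. The weight of $x_j$ is the $j$th basis
vector, and the generator of $\Sym_P(I)$ has weight
$\one = (1,\dots,1)$. We denote the summand of weight $a$ by $[a]$,
and we let $C(a) = \{j \mid a_j = \min a\}$.

\begin{prop}\label{weights}For the standard system over any ring $k$,
the spectra~(\ref{triangle}) are concentrated in weights $a \in \N^n$.
For such $a$, the map $X[a] \to T(A)[a]$ is an equivalence, and the
following hold.

(i) If $j \in C(a)$, then both vertical maps in~(\ref{square}) are
equivalences in weight $a$.

(ii) If $j \notin C(a)$, then $\rho_j$ is null in weight $a$.
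\end{prop}

\begin{proof}Let $B$ and $B^{\pm}$ be the cyclic bar constructions of
the pointed monoids $\{0,x^a \mid a \geqslant 0\}$ and
$\{0,x^a \mid a \in \Z\}$. Recall from~\cite[\S2]{bhm}
and~\cite[\S7]{hm} that $B^{\pm}$ is equivalent to the free loop space
of $S^1$ with a disjoint base-point, that $B = S^0 \vee B_{>0}$, and
that $B \to B^{\pm}$ is an equivalence in every weight $a > 0$, where
both sides are equivalent to $(\T/C_a)_+$. In weight $0$, this map is
$S^0 \to S^1_+$, with $S^1$ the space of constant loops.

The total fibers of the cube $T(P_S)$ and of its analog for $P^{(j)}$
are
$$Q = T(k) \wedge (B_{>0})^{\wedge n}, \qquad
Q^{(j)} = T(k) \wedge B_{>0} \wedge (B^{\pm})^{\wedge (n-1)},$$
where the factor $B_{>0}$ on the right corresponds to $x_j$. Since
$T(-)$ commutes with geometric realization, $\tilde{X}$ is the bar
construction of $S^0$ and $Q$ over $B$, with $B[c]$ in weight $c\one$,
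and $\rho_j$ is induced by $Q \to Q^{(j)}$. The summand of weight $a$
involves $Q$ only through the spectra $Q[a - c\one]$ with
$c \geqslant 0$. So it is trivial unless $a \in \N^n$. If
$j \in C(a)$, then the $j$th coordinate of $a - c\one$ is positive if
and only if all of its coordinates are. Hence $Q \to Q^{(j)}$ is an
equivalence in all the weights $a - c\one$, and $\rho_j$ is an
equivalence in weight $a$.

For $S \neq \emptyset$, we have
$U(S)[a] = \bigvee_i T(P_S)[a - i\one] \wedge E_i$. The $i$th summand
is trivial unless $i = \min a$ and $S \subset C(a)$, and the maps
between the spectra $U(S)[a]$ with $\emptyset \neq S \subset C(a)$ are
equivalences. Thus $X'[a]$ is trivial for $a \notin \N^n$, and
otherwise it has index $\min a$ and projects by an equivalence onto
$\Sigma^{-1}U(\{j\})[a]$ for each $j \in C(a)$. This proves~(i). The
claims about $X$ follow, since $T(P_S)[a]$ is trivial for $a \in \N^n$
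and $S \neq \emptyset$.

To prove~(ii), choose $j' \in C(a)$. The map $\rho_j$ factors through
the system obtained by inverting all variables except $x_j$ and
$x_{j'}$. Absorbing these in $k$, we may assume that $n = 2$. As
$a_j > a_{j'}$, the map $Y(P_{j'}) \to Y(k_{j'})$ is an equivalence in
weight $a$, and by~(i), so is $X' \to \tilde{X}$. But $X'[a]$ has
index $a_{j'}$, while $Y(k_j)[a]$ has index $a_j$.
\end{proof}

\begin{cor}\label{wedge}For the standard system over any ring $k$, the
sequence~(\ref{triangle}) splits, and there is a natural equivalence
of cyclotomic spectra
$$X \simeq \bigvee_{\emptyset \neq C \subset [n]} Y(k) \wedge
(B_{>0})^{\wedge(n-|C|)} \wedge (S^1)^{\times(|C|-1)}.$$
The torus is pointed at the identity and has the trivial cyclotomic
structure. The summand of weight $a$ has index $\min a$.
\end{cor}

\begin{proof}The set of $a \in \N^n$ with $C(a) = C$ is stable under
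multiplication and division by positive integers in $\Z^n$, so it
defines a cyclotomic summand of~(\ref{triangle}). Let $j = \min C$. By
Prop.~\ref{weights}, the map $X' \to \tilde{X}$ on this summand is the
corresponding part of $Y(P_j) \to Y(k_j)$. Its weights are
$i\one + b$, where $i$ is the index and $b$ is zero on $C$ and
positive elsewhere. So the map is the smash product of
$Y(k) \wedge (B_{>0})^{\wedge(n-|C|)}$ with the split inclusion
$S^0 \to (S^1_+)^{\wedge(|C|-1)}$.
\end{proof}

\section{Topological cyclic homology}

Let $K^{\mathrm{inv}}$ be the mapping fiber of the cyclotomic trace
$K \to \TC$, where $\TC$ is the integral theory. On $\Fp$-algebras,
$\TC$ agrees with the $p$-typical theory $\TC(-;p)$. The functors $KH$
and $K^{\mathrm{inv}}$ are invariant under nilpotent extensions and
take Milnor squares and abstract blow-up squares to cartesian squares.
This is proved in~\cite[\S3 and App.~A]{lt1}, which extends, among
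other results, the excision theorem of~\cite{gh}.

\begin{proof}[Proof of Thm.~\ref{hyperplanes}]The ring $A$ is the
fiber product of $P/(x_1 \cdots x_{n-1})$ and $P_n$ over
$P_n/(x_1 \cdots x_{n-1})$. By excision and induction on $n$, we get
$K^{\mathrm{inv}}(A) \simeq \holim_{S \neq \emptyset}
K^{\mathrm{inv}}(P_S)$, and hence $K^{(n)}(k) \simeq \TC(X)$. For
$n = 2$, Cor.~\ref{wedge} gives $K^{(2)}(k) \simeq \TC(\Sigma Y(k))$,
naturally in $k$. Therefore
$$N^rK_q^{(2)}(k) \cong
\pi_q\TC(\Sigma Y(k) \wedge (B_{>0})^{\wedge r}).$$
A torus of dimension $c-1$ is stably a wedge of $\binom{c-1}{l}$
spheres of dimension $l$ for each $l \geqslant 1$, so the first
formula follows from Cor.~\ref{wedge}. If $k$ is regular, then
$K(P_S) \simeq K(k)$, and $K(A) \simeq K(k) \vee K^{(n)}(k)$. The
second formula now follows from Hesselholt's formula for the rings
$k[t_1,\dots,t_r]$.
\end{proof}

We next define $X$ for any $D = \Spec A$ as in Thm.~\ref{main}, using
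a variant of the construction in~\cite[3.1.4]{deligne}. Let $\nu$ be
the largest number of geometric branches through a point of $D$. For a
non-empty subset $L = \{l_1 < \dots < l_r\}$ of $[\nu]$, let $D(L)$ be
the finite unramified $D$-scheme that parametrizes a point of $D$
together with a chain $S_1 \subset \dots \subset S_r$ of sets of
branches through it with $|S_t| = l_t$. For a transversal system,
$D(L)$ is the disjoint union of the schemes $\Spec P_{S_r}$ over all
such chains in $[n]$. In general, it is obtained from this case by
\'etale descent. In particular, $D(L)$ is affine and regular. With
$D(\emptyset) = D$, these schemes form a cube, and we let $X$ be the
total fiber of the cube $T(D(L))$. For a transversal system this is
the spectrum $X$ of Sect.~\ref{thh}, because the homotopy limit over
the non-empty sets $L$ is the homotopy limit of the spectra $T(P_S)$
over the barycentric subdivision of the poset of non-empty sets $S$.

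\begin{lemma}\label{descent}The mapping fiber of $K(A) \to KH(A)$ is
equivalent to $\TC(X;p)$, compatibly with the maps from both spectra
to $\TC(A;p)$.
\end{lemma}

\begin{proof}Let $G$ be $KH$ or $K^{\mathrm{inv}}$. Let
$D_l \subset D$ be the reduced closed subscheme of points with at
least $l$ branches, and let $G_l$ be the total fiber of the cube
$G(D(L) \times_D D_l)$. For $l \notin L$, the finite unramified map
$D(L \cup \{l\}) \to D(L)$ is bijective on the geometric points over
$D_l \smallsetminus D_{l+1}$, so there it is an isomorphism of reduced
schemes. Descent for abstract blow-ups gives $G_l \simeq G_{l+1}$. As
$D_1 = D$ and $D_{\nu+1} = \emptyset$, the cube $G(D(L))$ is
cartesian. For $G = K^{\mathrm{inv}}$, this identifies the total fiber
of $K(D(L))$ with $\TC(X;p)$. For $G = KH$, it identifies the same
total fiber with the fiber of $K(A) \to KH(A)$, since $K$ and $KH$
agree on regular schemes.
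\end{proof}

\section{Regular $\Fp$-algebras}

For a transversal system in a regular $\Fp$-algebra $P$, the groups
$\TR_*^s$ of the spectra in Sect.~\ref{thh} are differential graded
modules over the $p$-typical de~Rham-Witt complex $W_s\Omega_P^*$.
They carry operators $R$, $F$, and $V$ with $FV = p$ and $FdV = d$.
Where an index is defined, $F$, $V$, and $d$ preserve it, and $R$
takes index $pi$ to index $i$ and annihilates the indices prime to
$p$. We indicate the index by a subscript, and for $w \in I_p$, we put
$$\TR_q(M;w) = \lim_R \TR_q^s(M)_{p^{s-1}w}.$$
For $m \geqslant w$, the letter $r$ will denote the integer with
$p^{r-1}w \leqslant m < p^rw$.

We need two known results. First, let $M$ be a $T(\Fp)$-module
$\T$-spectrum, let $v$ be the $p$-adic valuation of $i$, and let
$\iota$ be induced by the inclusion of the identity coset in
$\T/C_i$. Then for $s > v$, the map
\begin{equation}\label{induced}
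V^{s-v-1}\iota + dV^{s-v-1}\iota \colon
\TR_q^{v+1}(M) \oplus \TR_{q-1}^{v+1}(M) \to
\TR_q^s(M \wedge (\T/C_i)_+)
\end{equation}
is an isomorphism; see~\cite[Lemma~3.4.1]{hm3} and~\cite[\S2]{h}.
Second, we have the following case of~\cite[Prop.~9.1]{hm}
and~\cite[Thm.~2.2.2]{hm2}; compare~\cite[\S3]{h}.

\begin{theorem}\label{ROG}Let $\lambda = \lambda_{p^{s-1}w}$. The
group $\TR_q^s(T(\Fp) \wedge S^{\lambda})$ is cyclic of order
$p^{\min(r,s)}$ if $q = 2m$ with $m \geqslant w$, and it is zero
otherwise. For a regular $\Fp$-algebra $k$, multiplication by
generators of these groups induces an isomorphism
$$\bigoplus_{m \geqslant w} W_{\min(r,s)}\Omega_k^{q-2m} \xto{\sim}
\TR_q^s(T(k) \wedge S^{\lambda}).$$
\end{theorem}

\begin{lemma}\label{generators}For $m \geqslant w$, the group
$\TR_{2m-2}(Y(\Fp);w)$ is cyclic of order $p^r$. Fix a generator
$e_m$. For every regular $\Fp$-algebra $k$, the map
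$(\alpha,\beta) \mapsto e_m\alpha + de_m \cdot \beta$ defines an
isomorphism
$$\bigoplus_{m \geqslant w}
(W_r\Omega_k^{q+2-2m} \oplus W_r\Omega_k^{q+1-2m}) \xto{\sim}
\TR_q(Y(k);w).$$
The automorphism of $k \oplus \Sigma k$ that multiplies $\Sigma k$ by
a unit $u$ takes $e_m$ to $[u]^we_m$.
\end{lemma}

\begin{proof}The fiber of $R$ is a homotopy orbit
spectrum~\cite[Thm.~2.2]{hm}. So by~(\ref{E}), the map $R$ is an
isomorphism on the summand of index $i = p^{s-1}w$ in degrees
$q < 2i - 2$, and the limit is attained for large $s$. The first two
claims now follow from~(\ref{induced}) and Thm.~\ref{ROG}.

For the last claim, we may replace the automorphism by the map
$\Fp \oplus \Sigma\Fp \to \Fp[u] \oplus \Sigma\Fp[u]$ that is
multiplication by $u$ on the second summand. It comes from a map of
pointed monoids, which induces $E_i \to E_i \wedge B[i]$. The class
$e_m$ has even degree, so it lies in the image of $\iota$, that is, it
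comes from the $C_i$-subspace
$S^{\R[C_i]} \wedge \Delta^{i-1}/\partial\Delta^{i-1}$ of $E_i$. On
this subspace the map is $y \wedge z \mapsto y \wedge z \wedge c(z)$,
where $c \colon \Delta^{i-1} \to B[i]$ is the $C_i$-map determined by
the simplex $u \wedge \dots \wedge u$. Contract $\Delta^{i-1}$ to its
barycenter. Then $c$ becomes a constant map to a $C_{p^{s-1}}$-fixed
point other than the base-point. These fixed points form a connected
space, and they represent the class $[u^w]$.
\end{proof}

For a transversal system, the generator $f$ determines compatible maps
from $\Fp \oplus \Sigma\Fp$ to the square-zero
extensions~(\ref{squarezero}). We write $e_m(f)$ for the resulting
image of $e_m$ in $\TR_*(X';w)$, and also for its further images. In
$\TR_*(Y(k_j);w)$, Lemma~\ref{generators} gives
\begin{equation}\label{unit}
e_m(uf) = [u]^we_m(f)
\end{equation}
for every unit $u$. Let $\fa_m \subset W_r\Omega_P^*$ be the ideal
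generated by $[f]^w$ and $d[f]^w$, and let $\fa_m^{(j)}$ be its analog
for $P^{(j)}$. Let $\fb_m \subset W_r\Omega_P^*$ be the ideal of forms
whose restriction to $P^{(j)}$ lies in $\fa_m^{(j)}$ for every $j$.
These ideals depend on $w$, but not on the generator $f$.

\begin{prop}\label{key}For a transversal system in a regular
$\Fp$-algebra, the following hold.

(i) The map $\rho = (\rho_j) \colon \TR_*^s(\tilde{X}) \to
\bigoplus_j \TR_*^s(Y(k_j))$ is injective, and its image is the sum of
its intersections with the summands of fixed index.

(ii) The sequence
$0 \to \TR_*^s(X') \to \TR_*^s(\tilde{X}) \to \TR_*^s(X) \to 0$ is
exact, so by~(i), all of its terms are graded by index. The map
$\TR_*^s(X) \to \TR_*^s(T(A))$ is injective.

(iii) For $M = X'$, $\tilde{X}$, or $X$, the group $\TR_q^s(M)_i$ is
zero if $q < 2\lfloor i/p^{s-1} \rfloor - 2$, and
$R \colon \TR_q^s(M)_{pi} \to \TR_q^{s-1}(M)_i$ is an isomorphism if
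$q < 2pi - 2$. If $v$ is the $p$-adic valuation of $i$ and
$s \geqslant 2v+2$, then the image of
$$F^{s-v-1} \colon \TR_q^s(M)_i \to \TR_q^{v+1}(M)_i$$
is the kernel of $d$, and its kernel is annihilated by $F^{v+1}$.

(iv) There are maps of differential graded modules
$\psi_j \colon \fa_m^{(j)} \to \TR_{*+2m-2}(Y(k_j);w)$ with
$\psi_j([f]^w) = e_m(f)$. The map
$$\psi = (\psi_j) \colon \bigoplus_{m \geqslant w}\fb_m \to
\bigoplus_j \TR_*(Y(k_j);w)$$
has image $\rho(\TR_*(\tilde{X};w))$, and the inverse image of
$\rho(\TR_*(X';w))$ is $\bigoplus_{m \geqslant w}\fa_m$.
\end{prop}

By~(\ref{unit}), the maps $\psi_j$ do not depend on $f$. So~(ii)
and~(iv) give a natural isomorphism of complexes
\begin{equation}\label{identification}
\bigoplus_{m \geqslant w}(\fb_m/\fa_m)^{*+2-2m} \xto{\sim} \TR_*(X;w).
\end{equation}

\begin{proof}\emph{Step 1: (i)--(iii) for the standard system over a
regular $\Fp$-algebra $k$.} By Prop.~\ref{weights}, the map $\rho$ is
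injective in weight $a$ and takes values of index $\min a$. This
proves~(i), and~(ii) follows from Prop.~\ref{weights} and
Cor.~\ref{wedge}. By the proof of that corollary and~(\ref{E}), the
summand of $M$ of index $i$ is the smash product of
$\Sigma^{-2}T(k) \wedge S^{\lambda_i} \wedge (\T/C_i)_+$ and a pointed
$\T$-space. The first two claims of~(iii) follow by connectivity. In
terms of~(\ref{induced}), we have
$$F^{s-v-1}(V^{s-v-1}\iota\alpha + dV^{s-v-1}\iota\beta) =
p^{s-v-1}\iota\alpha + d\iota\beta = d\iota\beta,$$
since $\alpha$ belongs to a $W_{v+1}(\Fp)$-module. The elements
$d\iota\beta$ make up the kernel of $d$, and $F^{v+1}$ annihilates
$V^{s-v-1}\iota\alpha$. This proves~(iii).

\emph{Step 2: (iv) for the standard system.} For a regular
$\Fp$-algebra $k'$, the ring $W_r\Omega_{k'[x^{\pm 1}]}^*$ is graded
by weights in $\Z[1/p]$, with $[x]$ of weight $1$. Its part of weight
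$0$ is $W_r\Omega_{k'}^* \oplus \dlog[x] \cdot W_r\Omega_{k'}^*$, and
$W_r\Omega_{k'[x]}^*$ is the sum of $W_r\Omega_{k'}^*$ and the parts
of positive weight; see~\cite[I.2]{illusie} and~\cite[Thm.~B]{hm4}.
(This also follows from Thm.~\ref{ROG} and the description of
$B \to B^{\pm}$.) We apply this to each variable. To match these
weights, we give the weight $a$ to the part of $\TR_*(M;w)$ that comes
from the summands $M[p^{s-1}a]$.

The ideal $\fa_m^{(j)}$ is the sum of the weights with
$a_j \geqslant w$, and its part with $a_j = w$ is a free
$W_r\Omega_{k_j}^*$-module on $[f]^w$ and $d[f]^w$. Hence $\psi_j$
exists. It annihilates the weights with $a_j > w$, and by
Lemma~\ref{generators}, its sum over $m$ is an isomorphism in the
weights with $a_j = w$. The ideal $\fb_m$ is the sum of the weights
$a = w\one + b$ with $b \geqslant 0$. For such a weight, let
$C = \{l \mid b_l = 0\}$, let $\Lambda$ be the exterior algebra over
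$\Z$ on the classes $\dlog[x_l]$ with $l \in C$, and let
$\theta \in \Lambda$ be the sum of these classes. Let $\Omega[b]$ be
the part of $W_r\Omega_P^*$ of weight $b$. It is stable under
multiplication by $\dlog[x_l]$ for $l \notin C$, and we obtain
\begin{equation}\label{ab}
\fb_m[a] = [f]^w\Lambda \otimes \Omega[b], \qquad
\fa_m[a] = [f]^w(\Z + \Z\theta) \otimes \Omega[b].
\end{equation}

If $C$ is empty, then $\fa_m[a] = \fb_m[a]$ is annihilated by $\psi$,
and $\TR_*(\tilde{X};w)[a]$ is zero. Suppose that $C$ is not empty.
For $j \notin C$, both $\psi_j$ and $\rho_j$ vanish in weight $a$. For
$j \in C$, both are isomorphisms onto $\TR_*(Y(k_j);w)[a]$, and they
carry $\bigoplus_m\fa_m[a]$ and $\TR_*(X';w)[a]$ onto the same
subgroup $\TR_*(Y(P_j);w)[a]$. So it remains to show that
$\rho_j^{-1}\psi_j$ is independent of $j \in C$.

Let $j,j' \in C$. We must show that $\rho_jz = \psi_j\omega$ implies
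$\rho_{j'}z = \psi_{j'}\omega$. All four maps factor through the
system in which the other variables are inverted, so we may assume
that $P = k[x,y]$ and $a = (w,w)$. Then $\fb_m[a]$ is generated as a
differential graded $W_r\Omega_k^*$-module by $[f]^w$ and
$[f]^w\dlog[y]$. It suffices to show that $\psi$ takes these two
classes into the image of $\rho$, and for this we may take $k = \Fp$.
Put $e = e_m(xy) \in \TR_*(\tilde{X};w)$. Then
$\psi([f]^w) = \rho(e)$. Next, let $z$ be the class of weight $(w,w)$
with $\rho_1z = e\dlog[y]$. For reasons of weight and degree,
$$\rho_2z = \alpha\, e\dlog[x] + \beta\, de$$
with $\alpha,\beta \in \Z/p^r$. To find the coefficients, extend
scalars to $\Fp[u^{\pm 1},t^{\pm 1}]$, and let $\gamma$ be the
automorphism of the system given by $x \mapsto ux$ and $y \mapsto ty$.
It preserves weights, and $\rho_1$ is injective in weight $(w,w)$.
So~(\ref{unit}) shows that $\gamma z = [ut]^w(z + e\dlog[t])$. We
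apply $\rho_2$ and use~(\ref{unit}) again to get
$$\alpha\,e\dlog[u] + \beta w\,e(\dlog[u] + \dlog[t]) = e\dlog[t].$$
Thus $\beta = 1/w$ and $\alpha = -1$. Since
$[f]^w\dlog[y] = w^{-1}d[f]^w - [f]^w\dlog[x]$, we conclude that
$\psi([f]^w\dlog[y]) = \rho z$.

\emph{Step 3: reduction to the standard system.} Let $P \to P'$ be an
\'etale map of $\Fp$-algebras. Then $W_s(P) \to W_s(P')$ is \'etale,
the squares formed with $R$ and with $F$ are cocartesian, and
$W_s\Omega_{P'}^* = W_s(P') \otimes_{W_s(P)} W_s\Omega_P^*$;
see~\cite[0.1.5.8, I.1.14]{illusie} and~\cite[App.]{lz}. The same base
change formula holds for $\TR_*^s(T(-))$ of any
$P$-algebra~\cite[\S2.4]{h1}. Applied degreewise, it holds for
simplicial $P$-algebras, and hence for the spectra
in~(\ref{triangle}) and~(\ref{square}).

Each assertion in~(i)--(iii) is an inclusion or an equality between
subgroups formed by kernels, images, sums, and intersections. The maps
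involved are $W_N(P)$-linear for a large $N$, if we let $W_N(P)$ act
through suitable iterates of $R$ and $F$. For $d$, this holds because
$dF^s = p^sF^sd$ vanishes at level $s$. By flatness, the assertions
pass from $P$ to $P'$, and they may be checked on an \'etale cover or
on the local rings of $P$. They also pass to filtered colimits of
systems. Once~(i)--(iii) are known, the limits in~(iv) are attained at
a stage that depends only on the degree, so the same applies to~(iv).
Here the existence of $\psi_j$ is the assertion that
$[f]^w\alpha + d[f]^w \cdot \beta = 0$ implies
$e_m(f)\alpha + de_m(f) \cdot \beta = 0$.

We may therefore assume that $P$ is local and, after omitting units,
that the $f_j$ are linearly independent in
$\mathfrak{m}/\mathfrak{m}^2$. By Popescu's theorem~\cite{popescu},
$P$ is a filtered colimit of local rings of smooth $\Fp$-algebras
along local homomorphisms. The $f_j$ are defined at some stage, and
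they are linearly independent modulo the square of the maximal ideal
from that stage on. Since $\Fp$ is perfect, each such stage is a local
ring of an \'etale $k[x_1,\dots,x_n]$-algebra, where $k$ is a
polynomial algebra over $\Fp$ and $x_j \mapsto f_j$. So Steps~1 and~2
complete the proof.
\end{proof}

\section{Normal crossings}

By~\cite[Cor.~1.2.6]{hm2}, the Frobenius maps $F_w$ followed by
restriction define an isomorphism of graded rings
$\W_m\Omega_P^* \to \prod_w W_r\Omega_P^*$, where $w \in I_p$ and
$w \leqslant m$. On the $w$th factor, $[f]$ corresponds to $[f]^w$ and
the differential corresponds to $w^{-1}d$. Accordingly,
\begin{equation}\label{ptypical}
\W_m\tau_A^* \cong \prod_w \tau_{m,w}^*,
\end{equation}
where $\tau_{m,w}^* \subset W_r\Omega_P^*/([f]^w,d[f]^w \mid f \in I)$
consists of the classes supported on the singular locus, and closed
elements correspond to closed elements. For a transversal system, the
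schemes $\Spec P^{(j)}$ cover the complement of the singular locus, so
$\tau_{m,w}^* = \fb_m/\fa_m$.

\begin{proof}[Proof of Thm.~\ref{main}]Suppose first that $A = P/I$.
The groups $\TR_q^s(X)$ and $\tau_{m,w}^j$ satisfy \'etale base
change. The divisor is \'etale locally given by a transversal system,
and locally two such systems differ only by a permutation and by unit
ideals. Hence the grading of $\TR_*^s(X)$ by index and the
isomorphism~(\ref{identification}) descend to $P$. As in Step~3 above,
so do Prop.~\ref{key}(iii) for $M = X$ and the injectivity of
$\TR_*^s(X) \to \TR_*^s(T(A))$.

Let $Z_{q,i}$ be the kernel of $d$ in $\TR_q^{v+1}(X)_i$, where $v$ is
the $p$-adic valuation of $i$. By Prop.~\ref{key}(iii), the groups
$\TR_q^s(X)_i$ with structure map $F$ form a pro-abelian group
isomorphic to the constant one $Z_{q,i}$. Moreover, for given $s$ and
$q$, only finitely many indices occur, so the sum over $i$ is a
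product. The Milnor sequence for
$\TF(X;p) = \holim_F X^{C_{p^{s-1}}}$ now gives
$$\pi_q\TF(X;p) = \lim_F\TR_q^s(X) = \prod_{i \in \N}Z_{q,i}.$$
The spectrum $\TC(X;p)$ is the fiber of $R - \operatorname{id}$ on
$\TF(X;p)$, and $R$ acts on this product by the maps
$Z_{q,pi} \to Z_{q,i}$. These are isomorphisms for large $i$. So
$R - \operatorname{id}$ is onto, and its kernel is the product over
$w \in I_p$ of the groups of closed elements in $\TR_q(X;w)$.
By~(\ref{identification}) and~(\ref{ptypical}),
$$\pi_q\TC(X;p) \cong \prod_{w \in I_p}\bigoplus_{m \geqslant w}
Z\tau_{m,w}^{q+2-2m} \cong
\bigoplus_{m \geqslant 1}Z\W_m\tau_A^{q+2-2m}.$$
We have also shown that $\pi_q\TC(X;p)$ injects into
$\lim_F\TR_q^s(X)$, which injects into $\lim_F\TR_q^s(T(A))$. By
Lemma~\ref{descent}, the composite factors through $K_q(A)$. Thus the
long exact sequence of $K(A) \to KH(A)$ breaks up into the stated
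short exact sequences.

Now let $D = \Spec A$ be a normal crossings variety. The preceding two
paragraphs apply, once we show that the index grading of
$\TR_*^s(X)$ and the images of the complexes $\tau_{m,w}^*$ in
$\TR_*(X;w)$ do not depend on the local embedding. Indeed, these
submodules then descend to $D$, and this also glues the complexes
$\W_m\tau^*$. The groups vanish on the regular locus. So let $x$ be a
singular point, and let $D \subset H_1$ and $D \subset H_2$ be
embeddings near $x$ as a normal crossings divisor in a smooth scheme.
The maps $\Omega_{H_t}^1(x) \to \Omega_D^1(x)$ of cotangent spaces
over the ground field are isomorphisms. Choose functions on
$H_1 \times H_2$ that vanish on the diagonal copy of $D$ and whose
differentials form a basis of the kernel of
$\Omega_{H_1 \times H_2}^1(x) \to \Omega_D^1(x)$. Near $x$, they cut
out a smooth scheme $H \supset D$ that is \'etale over both $H_t$. The
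inverse image of $D$ under either projection is \'etale over $D$ and
has the section $D$, so it equals $D$ near $x$. Our constructions
commute with \'etale base change. Hence those given by $H_1$ and $H_2$
both agree near $x$ with those given by $H$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{strata}]By~(\ref{ptypical}), we may
fix $w$ and consider $\fb_m/\fa_m$. Let $G_l \subset \fb_m$ be the
differential graded ideal generated by the forms
$$g_S = [f]^w\prod_{t \in S}\dlog[f_t], \qquad |S| \leqslant l,$$
with the factors in increasing order. Then $G_0 = \fa_m$. For
$l \geqslant 1$, put
$$Q_l^* = \coker\Big(\bigoplus_{|S| = l-1}W_r\Omega_{P_S}^* \to
\bigoplus_{|S| = l}W_r\Omega_{P_S}^*\Big).$$
We claim that $G_{n-1} = \fb_m$, that lifting forms to $P$ and
multiplying by the $g_S$ gives a well-defined map
$g \colon Q_l^{*-l} \to (G_l/G_{l-1})^*$, and that
$$g + dg \colon Q_l^{j-l} \oplus Q_l^{j-l-1} \to (G_l/G_{l-1})^j$$
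is an isomorphism. Granting this, $G_l/G_{l-1}$ is acyclic, and its
group of closed elements of degree $j$ is $Q_l^{j-l-1}$. The complexes
$G_l/G_0$ are then acyclic too, so their groups of closed elements
form the required filtration.

By Step~3 of the proof of Prop.~\ref{key}, it suffices to prove the
claim for the standard system, one weight $a = w\one + b$ at a time.
We use the notation of~(\ref{ab}). The part of $W_r\Omega_{P_S}^*$ of
weight $b$ is $\Omega[b]$ if $S \subset C$, and zero otherwise. Hence
$Q_l[b] = (\Lambda^l/\theta\Lambda^{l-1}) \otimes \Omega[b]$. On the
other hand,
$G_l[a] = [f]^w(\Lambda^{\leqslant l} + \theta\Lambda^l) \otimes
\Omega[b]$. This equals $\fb_m[a]$ for $l = n-1$, and
$$(G_l/G_{l-1})[a] = [f]^w
(\Lambda^l/\theta\Lambda^{l-1} \oplus \theta\Lambda^l)
\otimes \Omega[b].$$
If $|S| = l$ and $S \not\subset C$, then
$g_S\Omega[b] \subset G_{l-1}$. So $g$ is well-defined, and it is the
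inclusion of the first summand. The component of $dg$ in the second
summand is multiplication by $w\theta$, which is an isomorphism. This
proves the claim.
\end{proof}

\begin{remark}By Thm.~\ref{strata}, only the terms with
$2m \leqslant q$ contribute to Thm.~\ref{main}. Hence the kernel of
$K_q(A) \to KH_q(A)$ is annihilated by $p^s$ if $q < 2p^s$, whatever
the dimension and the number of branches. Hesselholt's formula shows
that this bound is optimal.

The sequence of Thm.~\ref{main} is natural for \'etale maps. So for a
normal crossings variety $D$ in characteristic $p$ that need not be
affine, Zariski descent gives a spectral sequence
$$E_2^{i,-j} = \bigoplus_{m \geqslant 1}H^i(D,Z\W_m\tau_D^{j+2-2m})
\Rightarrow \pi_{j-i}\operatorname{fib}(K(D) \to KH(D)).$$
\end{remark}

\end{document}
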